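\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a two weight theorem]{A short proof of the P\'erez--Rela two weight theorem for the maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantitative two weight estimate of P\'erez and Rela for the Hardy--Littlewood maximal operator is proved, in every space of homogeneous type, by applying one selection rule twice to a finite list of balls. The argument is self-contained. It needs no testing theorem, dyadic system, Calder\'on--Zygmund decomposition or auxiliary maximal inequality.
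\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This note gives an elementary proof of the main theorem of P\'erez and Rela \cite{PR}. Let $(\mathcal S,d,\mu)$ be a space of homogeneous type, and write
\[
g(B)=\int_B g\,d\mu,\qquad g_B=\frac{g(B)}{\mu(B)},\qquad Mg(x)=\sup_{B\ni x}|g|_B ,
\]
where $B$ always denotes a ball. A weight is a nonnegative function that is integrable on balls. Given weights $w,\sigma$ and $1<p<\infty$, with $p'=p/(p-1)$, the two weight problem asks for bounds on
\[
\|M(\cdot\,\sigma)\|_{L^p(w)}:=\sup\big\{\|M(f\sigma)\|_{L^p(w)}:\ \|f\|_{L^p(\sigma)}\le 1\big\}.
\]

In $\mathbb R^n$, Sawyer \cite{Sawyer} showed that it is enough to test on characteristic functions of cubes. Versions for spaces of homogeneous type are due to Gogatishvili and Kokilashvili \cite{GK} and to Kairema \cite{Kairema}. Conditions that are easier to check come from strengthening the two weight $A_p$ condition. One can enlarge the averages in it, as Neugebauer \cite{Neugebauer} and P\'erez \cite{Perez} did, or add the assumption $\sigma\in A_\infty$, as in \cite{HP,HPR}. The constants introduced in \cite{PR} cover both approaches. The Orlicz notation is recalled in Section \ref{sec:orlicz}.

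\begin{definition}
For a Young function $\Phi$ with conjugate $\bar\Phi$, let
\begin{align*}
[w,\sigma,\Phi]_{A_p}&:=\sup_B\, w_B\,\|\sigma^{1/p'}\|_{\Phi,B}^p,\\
[\sigma,\bar\Phi]_{W_p}&:=\sup_{B:\,\sigma(B)>0}\frac1{\sigma(B)}\int_B M_{\bar\Phi}(\sigma^{1/p}\chi_B)^p\,d\mu .
\end{align*}
\end{definition}

For $\Phi(t)=t^{p'}$ and $\bar\Phi(t)=t^p$ these are the two weight Muckenhoupt constant $[w,\sigma]_{A_p}$ and the Fujii--Wilson constant $[\sigma]_{A_\infty}$.

\subsection{Main results}
We prove the theorem in its original generality. The space may be bounded or unbounded, it may have atoms and empty annuli, and the weights need not be doubling.

\begin{theorem}[P\'erez--Rela \cite{PR}]\label{thm:main}
There is a constant $C$, depending only on the quasimetric and doubling constants of $\mathcal S$, such that
\[
\|M(\cdot\,\sigma)\|_{L^p(w)}\le C\,p'\big([w,\sigma,\Phi]_{A_p}[\sigma,\bar\Phi]_{W_p}\big)^{1/p}
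\]
for all $1<p<\infty$, all Young functions $\Phi$ and all weights $w,\sigma$.
\end{theorem}

As observed in \cite{PR}, the mixed $A_p$--$A_\infty$ bound is a special case.

\begin{corollary}[\cite{HP,HPR}]\label{cor:mixed}
With $C$ as above,
\[
\|M(\cdot\,\sigma)\|_{L^p(w)}\le C\,p'\big([w,\sigma]_{A_p}[\sigma]_{A_\infty}\big)^{1/p}.
\]
\end{corollary}

The proof in \cite{PR}, which is the only one we know in this generality, has two layers. The first is Kairema's testing theorem, itself built on the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK}. The second verifies the testing condition. It uses a Calder\'on--Zygmund decomposition into balls, for which bounded and unbounded spaces are treated separately, and a further lemma comparing the decompositions at consecutive heights.

When dyadic cubes are available, short proofs of related estimates are known. They combine stopping cubes with Sawyer's theorem, Doob's inequality or the Carleson embedding theorem; see \cite{HP,LS,Culiuc}, and see \cite{MRR} for a one-sided analogue of Theorem \ref{thm:main} on the line. To prove Theorem \ref{thm:main} along dyadic lines one must first construct the cubes. One must also transfer the $W_p$ condition to them, which is not automatic: it bounds an integral over a cube by the $\sigma$-measure of a larger ball.

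The proof below uses none of these tools. We go through a finite list of balls from the largest to the smallest, and drop a ball when it meets a retained one whose average is not much smaller than its own. Doing this with $\mu$-averages leaves a sparse family in which intersecting balls have nested dilates. Doing it again with $\sigma$-averages leaves a sum that is bounded directly by the norm of $f$. The only estimates are H\"older's inequality and the sum of a geometric series.

\begin{remark}
The ingredients have well known sources. The rule merges the greedy proof of Vitali's lemma with the principal cubes of Muckenhoupt and Wheeden \cite{MW}. For finite families of dyadic cubes it is standard; see for instance \cite[Lemma 2.11]{SIN}. The use of disjoint sets $E_B$ goes back to Christ and Fefferman \cite{CF}, and we combine them with the Orlicz H\"older inequality just as in \cite{Perez,PR}. Dividing by the measure of a dilated ball, and dilating a ball until it becomes doubling, are devices from nonhomogeneous analysis \cite{NTV,Tolsa}. Sparse bounds with balls, for much more general operators and by longer arguments, appear in \cite{Karagulyan,CDPV}.

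The point we have not seen elsewhere is that a single pass through the list gives both sparseness and nesting, by the one estimate \eqref{eq:packing}. It is the nesting that replaces the dyadic systems.
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and describes the selection. Section \ref{sec:proofs} proves the theorem. The Appendix, which is not needed for that proof, shows that the testing theorem quoted in \cite{PR} follows from the same argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces of homogeneous type}\label{sec:sht}
Throughout, $d$ is a quasimetric on $\mathcal S$, with $d(x,y)\le\kappa(d(x,z)+d(z,y))$ for some $\kappa\ge1$. As in \cite{PR}, the balls $B(x,r)=\{y:d(x,y)<r\}$ are assumed to be open. The Borel measure $\mu$ satisfies
\[
0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty .
\]
Each ball $B$ comes with a centre and a radius $r(B)$, and $B^*$ is the concentric ball of radius $3\kappa^2r(B)$. Two applications of the quasitriangle inequality give
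\begin{equation}\label{eq:engulf}
Q\cap B\ne\emptyset,\quad r(Q)\le r(B)\quad\Longrightarrow\quad Q\subset B^* .
\end{equation}
Fix $D=D(\kappa,C_\mu)\ge1$ such that $\mu(B^*)\le D\mu(B)$ for all $B$, and put
\[
a:=1+4D^3 .
\]

We also recall that every union of balls is the union of countably many of them, because $\mathcal S$ has a countable base. Indeed, a maximal $1/n$-separated set $Z_n$ is countable, its points being the centres of disjoint balls of positive measure, and the balls $B(z,1/n)$ with $z\in Z_n$, $n\ge1$, form a base.

\subsection{Orlicz spaces}\label{sec:orlicz}
A Young function is a continuous, convex, increasing and unbounded function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$. Set
\[
\|g\|_{\Phi,B}=\inf\big\{\lambda>0:\ \big(\Phi(|g|/\lambda)\big)_B\le1\big\},\qquad
M_\Phi g(x)=\sup_{B\ni x}\|g\|_{\Phi,B}.
\]
All we use about the conjugate function is Young's inequality $st\le\Phi(s)+\bar\Phi(t)$, which also holds for the pair $t^{p'},t^p$. Averaging it over $B$ gives
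\begin{equation}\label{eq:holder}
|uv|_B\le 2\,\|u\|_{\Phi,B}\|v\|_{\bar\Phi,B}.
\end{equation}

\subsection{Selection of balls in spaces of homogeneous type}
Finite families of balls will be listed in order of nonincreasing radius, with ties broken arbitrarily. Subfamilies inherit the order. We write $P\preceq B$ if $P$ equals or precedes $B$. Given a positive function $\varphi$ on such a family, go through the list with the following rule.

\begin{quote}
\emph{Discard $B$ if it meets an already retained ball $P$ with $\varphi(B)\le a\varphi(P)$. Otherwise retain $B$.}
\end{quote}

We say that the retained balls are \emph{selected by $\varphi$}. Two properties are immediate.
\begin{itemize}
\item[(S1)] Every ball $B$ of the family meets a selected ball $P\preceq B$ such that $\varphi(B)\le a\varphi(P)$. (If $B$ is selected, take $P=B$.)
\item[(S2)] Along the selected balls that contain a given point, $\varphi$ increases at each step by a factor greater than $a$.
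\end{itemize}

Given $0\le g\in L^1(\mu)$, call a ball $B$ \emph{good} if $g_{B^*}<2g_B$. In particular, $g_B>0$ for good balls.

\begin{lemma}\label{lem:select}
Let $\mathcal F$ be a finite family of good balls, and let $\mathcal G\subset\mathcal F$ be selected by $\varphi(B)=g_B$.
\begin{itemize}
\item[i)] There are pairwise disjoint measurable sets $E_B\subset B$, $B\in\mathcal G$, with $\mu(B)\le2\mu(E_B)$.
\item[ii)] If $B,Q\in\mathcal G$ meet and $B\preceq Q$, then $Q^*\subset B^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $B\in\mathcal G$, and let $Q$ run over the later balls of $\mathcal G$ that meet $B$. They lie in $B^*$ by \eqref{eq:engulf}, and $g_Q>ag_B$ because they were retained. By (S2), $\sum_Q\chi_Q/g_Q\le (a^{-1}+a^{-2}+\cdots)/g_B$ at every point. Since $B$ is good,
\begin{equation}\label{eq:packing}
\sum_Q\mu(Q)=\int_{B^*}g\sum_Q\frac{\chi_Q}{g_Q}\,d\mu
\le\frac{g_{B^*}\,\mu(B^*)}{(a-1)\,g_B}\le\frac{\mu(B)}{2D^2}.
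\end{equation}
This gives i) with $E_B=B\setminus\bigcup_Q Q$, a set which misses every later ball of $\mathcal G$.

It also gives $\mu(Q^{**})\le D^2\mu(Q)<\mu(B)$ for each $Q$, so $B\not\subset Q^{**}$. As $B$ meets $Q^*$, \eqref{eq:engulf} forces $r(Q^*)<r(B)$. Then $Q^*\subset B^*$, again by \eqref{eq:engulf}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=[w,\sigma,\Phi]_{A_p}$ and $W=[\sigma,\bar\Phi]_{W_p}$ be finite. By monotone convergence we may take $f\ge0$ bounded and with bounded support, so that $g:=f\sigma\in L^1(\mu)$.

If $g_B>0$, one of the balls $B,B^*,B^{**},\dots$ is good. Otherwise their averages would at least double at every step, whereas they are bounded by $\|g\|_{L^1}/\mu(B)$. The first good one has average at least $g_B$. Thus $Mg$ is the supremum of $g_B\chi_B$ over good balls. Countably many of them suffice, by Section \ref{sec:sht} applied to the good balls with $g_B>\lambda$, for each rational $\lambda$. By monotone convergence it is therefore enough to estimate
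\[
M_{\mathcal F}g:=\max_{B\in\mathcal F}g_B\chi_B
\]
for a finite family $\mathcal F$ of good balls.

\smallskip
\emph{The two selections.} Let $\mathcal G\subset\mathcal F$ be selected by $\varphi(B)=g_B$. By (S1) and \eqref{eq:engulf},
\begin{equation}\label{eq:dom}
M_{\mathcal F}g\le a\max_{B\in\mathcal G}g_B\chi_{B^*}.
\end{equation}
Next let $\mathcal P\subset\mathcal G$ be selected by the positive numbers
\[
m_B:=\frac1{\sigma(B^*)}\int_Bf\sigma\,d\mu .
\]
To each $B\in\mathcal G$ assign one ball $P=P(B)\in\mathcal P$ as in (S1). By Lemma \ref{lem:select} ii) and $m_B\le am_P$,
\begin{equation}\label{eq:parent}
B^*\subset P^*\qquad\text{and}\qquad g_B=m_B\frac{\sigma(B^*)}{\mu(B)}\le aD\,m_P\,\sigma_{B^*}.
\end{equation}

\smallskip
\emph{The weight conditions.} Apply \eqref{eq:holder} to $\sigma=\sigma^{1/p'}\sigma^{1/p}$ on $B^*$. Since $\mu(B^*)\le2D\mu(E_B)$ and $E_B\subset B^*\subset P^*$,
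\[
(\sigma_{B^*})^p\,w(B^*)\le2^pA\,\|\sigma^{1/p}\|_{\bar\Phi,B^*}^p\,\mu(B^*)
\le2^{p+1}DA\int_{E_B}M_{\bar\Phi}(\sigma^{1/p}\chi_{P^*})^p\,d\mu .
\]
For a fixed $P$, the sets $E_B$ with $P(B)=P$ are disjoint subsets of $P^*$, so the corresponding integrals add up to at most $W\sigma(P^*)$. Together with \eqref{eq:dom} and \eqref{eq:parent}, this gives
\begin{equation}\label{eq:reduction}
\int_{\mathcal S}(M_{\mathcal F}g)^pw\,d\mu\le a^p\sum_{B\in\mathcal G}(g_B)^pw(B^*)\le a^{2p}(2D)^{p+1}AW\,T,
\end{equation}
where $T:=\sum_{P\in\mathcal P}m_P^p\,\sigma(P^*)<\infty$.

\smallskip
\emph{The sum $T$.} Let $h=\max_{P\in\mathcal P}m_P\chi_P$, so that $\int h^p\sigma\,d\mu\le T$. By (S2) and $a^{p-1}\ge e^{p-1}\ge p$,
\[
\sum_{P\in\mathcal P}m_P^{p-1}\chi_P\le h^{p-1}\sum_{k\ge0}p^{-k}=p'\,h^{p-1}.
\]
The definition of $m_P$ and H\"older's inequality now yield
\[
T=\int_{\mathcal S}\Big(\sum_{P\in\mathcal P}m_P^{p-1}\chi_P\Big)f\sigma\,d\mu
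\le p'\int_{\mathcal S}h^{p-1}f\sigma\,d\mu\le p'\,T^{1/p'}\|f\|_{L^p(\sigma)},
\]
that is,
\begin{equation}\label{eq:T}
T^{1/p}\le p'\,\|f\|_{L^p(\sigma)}.
\end{equation}
Inserting this in \eqref{eq:reduction} proves the theorem with $C=(2aD)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
Take $\Phi(t)=t^{p'}$ and $\bar\Phi(t)=t^p$.
\end{proof}

\section{Appendix}

Two more known estimates can be read off from the proof. The first is the testing theorem in the form quoted in \cite{PR} from \cite{Kairema}. The second is the bump estimate without the factor $p'$ from the appendix of \cite{PR}.

\begin{proposition}
Let $p,\Phi,w,\sigma$ be as in Theorem \ref{thm:main}, and let $[w,\sigma]_{S_p}$ be the least constant such that $\int_BM(\sigma\chi_B)^pw\,d\mu\le[w,\sigma]_{S_p}^p\,\sigma(B)$ for all balls $B$. Then
\begin{align*}
\|M(\cdot\,\sigma)\|_{L^p(w)}&\le a^2D\,p'\,[w,\sigma]_{S_p},\\
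\|M(\cdot\,\sigma)\|_{L^p(w)}&\le 4aD^2\,[w,\sigma,\Phi]_{A_p}^{1/p}\,\|M_{\bar\Phi}\|_{L^p(\mu)\to L^p(\mu)}.
\end{align*}
\end{proposition}

\begin{proof}
Keep the notation of Section \ref{sec:proofs}. The reduction to $M_{\mathcal F}g$ and the estimates \eqref{eq:dom}, \eqref{eq:parent} and \eqref{eq:T} used no condition on the weights. By \eqref{eq:dom} and \eqref{eq:parent},
\[
(M_{\mathcal F}g)^p\le(a^2D)^p\sum_{P\in\mathcal P}m_P^p\,\chi_{P^*}M(\sigma\chi_{P^*})^p .
\]
Integrating against $w$ and using \eqref{eq:T} gives the first bound.

For the second, \eqref{eq:holder} gives $g_B\le Dg_{B^*}\le2D\|\sigma^{1/p'}\|_{\Phi,B^*}\|f\sigma^{1/p}\|_{\bar\Phi,B^*}$. Hence, by Lemma \ref{lem:select} i),
\[
(g_B)^pw(B^*)\le(2D)^{p+1}[w,\sigma,\Phi]_{A_p}\int_{E_B}M_{\bar\Phi}(f\sigma^{1/p})^p\,d\mu
\]
for $B\in\mathcal G$. Sum over $B$ and apply \eqref{eq:dom}.
\end{proof}

\end{document}
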